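\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\MM}[1]{\mathsf{MM}(#1)}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\poly}{poly}
\newcommand{\smparagraph}[1]{\par\addvspace{0.2cm}\noindent\textbf{#1}}
\newcommand{\framed}[1]{\par\medskip\noindent\fbox{\parbox{0.98\textwidth}{#1}}\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}

\title{Stochastic Weighted Matching:\\ A Short Proof of $(1-\epsilon)$ Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
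\maketitle

\begin{abstract}
Suppose that the edges of a weighted graph $G$ are realized independently, each with probability $p$. The \emph{stochastic matching} problem asks for a low-degree subgraph $Q$, fixed before the realization is seen, whose realized edges contain a matching nearly as heavy in expectation as the best matching of the entire realization. Behnezhad and Derakhshan [FOCS'20] proved that maximum degree $O_{\epsilon,p}(1)$ suffices for a $(1-\epsilon)$-approximation.

We give a short, self-contained proof of this theorem, with maximum degree $2^{O(1/\epsilon)}/p$. Instead of building a heavy matching inside $Q$, we pass to the edge weights on which $Q$ does worst and examine an ordinary maximum weight matching under those weights. The proof uses no local algorithm, no fractional matching, and no blossom inequalities.

As a by-product, our main lemma and a known weight reduction give maximum degree $\poly(1/\epsilon)/p$, which answers a question of Behnezhad and Derakhshan.
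\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

An instance of \emph{stochastic weighted matching} consists of a finite simple graph $G=(V,E)$, weights $w:E\to\mathbb{R}_{\ge0}$, and a probability $p\in(0,1]$. The \emph{realization} $\mc{G}$ contains each edge of $G$ independently with probability $p$. Write $\mu(\cdot)$ for the weight of a maximum weight matching. Before seeing $\mc{G}$, we must commit to a subgraph $Q\subseteq G$ that meets two requirements:
\begin{enumerate}
\item It is a \emph{$(1-\epsilon)$-approximation}, meaning $\E[\mu(Q\cap\mc{G})]\ge(1-\epsilon)\,\E[\mu(\mc{G})]$.
\item Its maximum degree is bounded by a function of $\epsilon$ and $p$ alone.
\end{enumerate}

\smparagraph{Applications.} Blum et al.~\cite{blum} introduced the problem with kidney exchange in mind. There, learning whether an edge is realized takes a costly test, $Q$ is the set of tests performed, and the degree of $Q$ is the number of tests per participant.

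\smparagraph{Known bounds.} Table~\ref{table:survey} lists the most relevant results. For weighted graphs, early work stayed near a factor of one half \cite{YM18,BR18,BFHR19}, until Behnezhad and Derakhshan~\cite{BD20} showed that both requirements can always be met. Recently Derakhshan, Ghasemi, and Yu~\cite{DGY26} gave a second proof, with degree $O_\epsilon(1/p)$. The linear dependence on $1/p$ is necessary~\cite{AKL16}. Both proofs design a local matching algorithm for one part of the graph, build a fractional matching on the rest, prove that its vertex loads are concentrated, and round it using the matching polytope. For unweighted graphs, Behnezhad~\cite{Beh26} replaced the local algorithm by a short covariance bound and kept the remaining steps. His method preserves the matching probabilities of vertices but not of edges, so it does not directly handle edge weights.

\begin{table}[t]
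\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
 & Reference & Approx & Degree of $Q$\\ \hline
Unweighted & Behnezhad, Derakhshan, \& Hajiaghayi \cite{BDH20} & $1-\epsilon$ & $O_{\epsilon,p}(1)$\\
 & Azarmehr, Behnezhad, Ghafari, \& Rubinfeld \cite{ABGR25} & $1-\epsilon$ & $(1/p)^{O_\epsilon(1)}$\\
 & Behnezhad \cite{Beh26} & $1-\epsilon$ & $\widetilde O(\epsilon^{-4})/p$\\ \hline
Weighted & Behnezhad, Farhadi, Hajiaghayi, \& Reyhani \cite{BFHR19} & $0.501$ & $O_p(1)$\\
 & Behnezhad \& Derakhshan \cite{BD20} & $1-\epsilon$ & $O_{\epsilon,p}(1)$\\
 & Dughmi, Kalayci, \& Patel \cite{DKP23} & $0.536$ & $O(1/p)$\\
 & Derakhshan \& Saneian \cite{DS25} & $0.68$ & $O(1/p)$\\
 & Derakhshan, Ghasemi, \& Yu \cite{DGY26} & $1-\epsilon$ & $O_\epsilon(1/p)$\\
 & \textbf{Theorem~\ref{thm:main}} & $1-\epsilon$ & $2^{O(1/\epsilon)}/p$\\
 & \textbf{Theorem~\ref{thm:poly}} & $1-\epsilon$ & $\widetilde O(\epsilon^{-9})/p$\\ \hline
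\end{tabular}
\caption{Selected results. The notation $\widetilde O$ hides powers of $\log(1/\epsilon)$.}
\label{table:survey}
\end{table}

\smparagraph{Our contribution.} We give a short proof of the theorem of \cite{BD20}, with an explicit degree bound.

\framed{
\begin{theorem}[Main result]\label{thm:main}
Let $p\in(0,1]$ and $\epsilon\in(0,1)$. Every weighted graph $G$ has a $(1-\epsilon)$-approximate subgraph $Q$ of maximum degree $2^{O(1/\epsilon)}/p$, and Algorithm~1 constructs one.
\end{theorem}}

Algorithm~1 is randomized. Its degree bound always holds, and its approximation guarantee holds in expectation, hence also for some fixed outcome $Q$. The proof occupies Sections~\ref{sec:setup}--\ref{sec:lemma} and invokes no earlier result on matchings. Our $Q$ differs from the union of sampled matchings analyzed in \cite{Beh26,DGY26}, and we make no claim about that construction.

Behnezhad and Derakhshan~\cite{BD20} asked whether degree $\poly(\epsilon^{-1}p^{-1})$ suffices for weighted graphs. To our knowledge this has remained open. Section~\ref{sec:poly}, which is not needed for Theorem~\ref{thm:main}, answers it.

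\begin{theorem}\label{thm:poly}
Let $p\in(0,1]$ and $\epsilon\in(0,1/2]$. Every weighted graph has a $(1-\epsilon)$-approximate subgraph of maximum degree $O(\epsilon^{-9}\log^8(1/\epsilon)/p)$.
\end{theorem}

\section{Technical Overview}\label{sec:overview}

Let $q_e$ be the probability that $e$ is in the optimal matching of $\mc{G}$. We sample each edge independently with probability $\min\{1,Kq_e/p\}$, for a large $K$ depending only on $\epsilon$. This is the sampling rule of \cite{DKP23}, boosted by the factor $K$. Following \cite{BFHR19}, call $e$ \emph{crucial} if $q_e\ge p/K$. All crucial edges are sampled, so the difficulty lies in the non-crucial ones.

\smparagraph{Challenge 1: Non-crucial edges.} Earlier proofs first match the crucial edges and then fit the non-crucial edges into the vertices left free. We avoid this construction. Among all ways of lowering the edge weights, we pick the one on which the sample performs worst, and let $N$ be the maximum weight matching of the realized sample under these weights. The argument then has three steps.
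\begin{enumerate}
\item No edge $e$ is in $N$ with probability above $(1-\epsilon)q_e$, since otherwise lowering its weight would make the instance worse. So every vertex is free with probability at least $\epsilon$.
\item A non-crucial edge $e$ is sampled and realized with probability $Kq_e$, far more often than it is used. If it still has positive weight, its endpoints must therefore be free together only rarely. So they are strongly negatively correlated.
\item In a maximum weight matching with independent edge weights, few pairs of vertices are strongly correlated. This is the covariance argument of Behnezhad~\cite{Beh26}.
\end{enumerate}
Thus the worst case has almost no weight on non-crucial edges, which makes it an easy case.

\smparagraph{Challenge 2: Many weight scales.} Step 3 counts edges, so its error is proportional to the largest weight. We therefore cut the weights into bands, treat each band separately, and merge the resulting matchings greedily. This is a variant of the shifting argument of Gupta and Peng~\cite{GP13}.

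\section{Basic Definitions and the Algorithm}\label{sec:setup}

\subsection{Notation}

We identify subgraphs with their edge sets, and we discard all edges with $w_e=0$. For nonnegative edge weights $c$, let $\mu_c(H)$ be the largest $c$-weight of a matching in $H$, so that $\mu=\mu_w$. A vertex is \emph{free} in a matching if no edge of the matching contains it. Let $\MM{H}$ be a maximum weight matching of $H$, with ties broken by a fixed rule, and define
\[
q_e:=\Pr[e\in\MM{\mc{G}}],\qquad q(A):=\sum_{e\in A}q_e,\qquad \opt:=\E[\mu(\mc{G})]=\sum_e w_eq_e .
\]
Since $\MM{\mc{G}}$ is a matching, $\sum_{e\ni v}q_e\le1$ for every vertex $v$. We will prove a $(1-13\epsilon)$-approximation when $k:=1/\epsilon$ is an integer and $k\ge2$. Rescaling $\epsilon$ then gives Theorem~\ref{thm:main}.

\subsection{The Algorithm}

\framed{\textbf{Algorithm 1.} Set $K:=16\cdot2^{k}/\epsilon^2$ and $\Delta:=\lceil 2K^2/(\epsilon p)\rceil$.
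\begin{enumerate}
\item Form $S$ by including each edge $e$ independently with probability $\min\{1,Kq_e/p\}$.
\item Return the set $Q$ of edges of $S$ whose endpoints both have degree at most $\Delta$ in $S$.
\end{enumerate}}

The maximum degree of $Q$ is at most $\Delta=2^{O(1/\epsilon)}/p$. The realized sample $\mc{S}:=S\cap\mc{G}$ contains each edge $e$ independently with probability $\min\{p,Kq_e\}$. The next claim lets us analyze $\mc{S}$ in place of $Q\cap\mc{G}$.

\begin{claim}\label{cl:prune}
$\E[\mu(Q\cap\mc{G})]\ge\E[\mu(\mc{S})]-\epsilon\,\opt$.
\end{claim}
\begin{proof}
An edge $e$ lies in $\mc{S}\setminus Q$ only if $e\in\mc{S}$ and one of its endpoints has at least $\Delta$ other edges in $S$. These two events are independent. Expected degrees in $S$ are at most $K/p$, so by Markov's inequality the second event has probability at most $2K/(p\Delta)\le\epsilon/K$. Hence the expected total weight of $\mc{S}\setminus Q$ is at most $\sum_e w_e\cdot Kq_e\cdot\epsilon/K=\epsilon\,\opt$.
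\end{proof}

\section{The Analysis}\label{sec:analysis}

The analysis rests on the following lemma, which we prove in Section~\ref{sec:lemma}.

\begin{lemma}[Sampling lemma]\label{lem:sampling}
Let $\epsilon\in(0,1/2]$ and $K\ge2/\epsilon^2$. Let $M$ be a matching of $\mc{G}$ chosen by any rule, and let $x_e:=\Pr[e\in M]$. Let $\mc{H}$ contain each edge $e$ independently with probability at least $\min\{p,Kx_e\}$. Then for all weights $c:E\to[0,W]$,
\[
\E[\mu_c(\mc{H})]\ \ge\ (1-2\epsilon)\sum_e c_ex_e-\frac{16W}{\epsilon^2K}\,\E|M| .
\]
\end{lemma}

\subsection{A Partitioning of $E$ into Bands}

Given a shift $s\in\{0,\dots,k-1\}$, define for each $j\in\mathbb{Z}$ the threshold $t_j:=2^{s+jk}$ and the \emph{band} $E_j:=\{e: t_j\le w_e<t_{j+1}\}$. As $s$ varies, the lower threshold of the band containing $e$ runs through the $k$ largest powers of two not exceeding $w_e$. Its average is therefore at most $2w_e/k=2\epsilon w_e$. So we can fix $s$ such that
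\begin{equation}\label{eq:shift}
\sum_j t_j\,q(E_j)\le2\epsilon\,\opt .
\end{equation}
For $e\in E_j$, let $c_e:=\max\{w_e-4t_j,\,0\}$. The discount $4t_j$ pays for conflicts with lower bands.

\begin{claim}\label{cl:merge}
For every subgraph $H$ of $G$, $\ \mu(H)\ge\sum_j\mu_c(H\cap E_j)$.
\end{claim}
\begin{proof}
Let $M_j$ be a matching attaining $\mu_c(H\cap E_j)$ that has no edge with $c_e=0$. From $\bigcup_jM_j$, delete every edge that touches an edge of the union from a higher band. What remains is a matching. An edge of $M_j$ touches at most two edges of $M_i$ for each $i<j$, and each of them weighs less than $t_{i+1}$. It thus causes the deletion of weight at most $2(t_j+t_{j-1}+\cdots)\le4t_j$. Therefore
\[
\mu(H)\ge\sum_j\sum_{e\in M_j}(w_e-4t_j)=\sum_j\mu_c(H\cap E_j).\qedhere
\]
\end{proof}

\subsection{Putting Everything Together}

Apply Lemma~\ref{lem:sampling} with $M=\MM{\mc{G}}\cap E_j$, with $\mc{H}=\mc{S}\cap E_j$, and with weights $c$ on $E_j$ and zero elsewhere. We may take $W=2^kt_j$, so that $16W/(\epsilon^2K)=t_j$. This gives
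\[
\E[\mu_c(\mc{S}\cap E_j)]\ \ge\ (1-2\epsilon)\sum_{e\in E_j}c_eq_e-t_j\,q(E_j)\ \ge\ (1-2\epsilon)\sum_{e\in E_j}w_eq_e-5t_j\,q(E_j).
\]
Summing over $j$ and using Claim~\ref{cl:merge} and \eqref{eq:shift}, we get $\E[\mu(\mc{S})]\ge(1-12\epsilon)\opt$. By Claim~\ref{cl:prune}, $\E[\mu(Q\cap\mc{G})]\ge(1-13\epsilon)\opt$. This proves Theorem~\ref{thm:main}. \qed

\section{The Sampling Lemma}\label{sec:lemma}

We now prove Lemma~\ref{lem:sampling}, following the three steps of Section~\ref{sec:overview}. Removing edges from $\mc{H}$ cannot increase $\mu_c(\mc{H})$, so we may assume that $\Pr[e\in\mc{H}]=\min\{p,Kx_e\}$ exactly.

\smparagraph{Comparison to \cite{Beh26}.} Behnezhad uses randomly perturbed \emph{vertex} weights to design a matching of the crucial edges. He tunes them with a potential of the same shape as $\Phi$ below, and bounds the covariances by a martingale. Claim~\ref{cl:cov} is his argument, adapted to edge weights. What is new here is to minimize over \emph{edge} weights below the true ones, on the whole sample at once. The minimizer is then a hardest instance, and Claims~\ref{cl:marginal} and~\ref{cl:negative} replace the entire construction and rounding of a matching on the non-crucial edges.

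\subsection{The Worst-Case Weights}

To break ties, draw independent variables $\xi_e$, where $\xi_e=0$ if $e\notin\mc{H}$ and $\xi_e$ is uniform on $[1-\epsilon,1]$ otherwise. For $\lambda\in\mathbb{R}^E_{\ge0}$, write $\lambda\xi$ for the random weights $(\lambda_e\xi_e)_{e\in E}$, and define
\[
\Phi(\lambda):=\E[\mu_{\lambda\xi}(G)]-(1-2\epsilon)\sum_e\lambda_ex_e .
\]
This function is continuous. Fix a minimizer $\lambda$ over the box $\prod_e[0,c_e]$. Since $\mu_c(\mc{H})\ge\mu_{c\xi}(G)$ and $\Phi(c)\ge\Phi(\lambda)$, the lemma will follow once we show
\begin{equation}\label{eq:goal}
\Phi(\lambda)\ge-\frac{16W}{\epsilon^2K}\,\E|M| .
\end{equation}

From here on, edge $e$ has weight $\lambda_e\xi_e$, and matchings use only edges of positive weight. Almost surely, distinct matchings have distinct weights. Let $N$ be the heaviest matching, and let $N^e$ be the heaviest matching that avoids $e$. Note that $N^e$ does not depend on $\xi_e$, and that $N^e=N$ whenever $e\notin N$. Let $X\in\{0,1\}^V$ indicate the free vertices of $N$, and let $X^e$ indicate those of $N^e$.

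\subsection{The First Step: Matching Probabilities}

\begin{claim}\label{cl:marginal}
Every edge $e$ satisfies $\Pr[e\in N]\le(1-\epsilon)x_e$. Consequently $\E|N|\le\E|M|$, and $\E[X_v]\ge\epsilon$ for every vertex $v$.
\end{claim}
\begin{proof}
If $\lambda_e=0$, then $e$ is never in $N$. Otherwise, lower $\lambda_e$ by a small $\eta>0$, and let $L_\eta\in[0,\eta]$ be the resulting drop in $\mu_{\lambda\xi}(G)$. Since $\lambda$ minimizes $\Phi$, we have $\E[L_\eta]\le(1-2\epsilon)\eta x_e$. In almost every outcome $N$ is the unique optimum, so it stays optimal for all sufficiently small $\eta$. Hence $L_\eta/\eta\to\xi_e\ind(e\in N)$ as $\eta\to0$. By bounded convergence,
\[
(1-\epsilon)\Pr[e\in N]\le\E[\xi_e\ind(e\in N)]\le(1-2\epsilon)x_e\le(1-\epsilon)^2x_e .
\]
The two consequences follow by summing, since $\sum_ex_e=\E|M|$ and $\sum_{e\ni v}x_e\le1$.
\end{proof}

\subsection{The Second Step: Non-Crucial Edges Force Correlation}

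Let $B:=\{e:\lambda_e>0\text{ and }0<x_e<p/K\}$ be the set of non-crucial edges that still matter.

\begin{claim}\label{cl:negative}
Every edge $e=(u,v)\in B$ satisfies $\Cov(X_u,X_v)\le-\epsilon^2/2$.
\end{claim}
\begin{proof}
If $u$ and $v$ are free in $N^e$ and $\xi_e>0$, then $N^e\cup\{e\}$ is heavier than every matching avoiding $e$, so $e\in N$. The event $\xi_e>0$ has probability $Kx_e$ and is independent of $N^e$. Moreover, if $u$ and $v$ are free in $N$, then $e\notin N$, so they are also free in $N^e=N$. With Claim~\ref{cl:marginal}, this gives
\[
x_e\ge\Pr[e\in N]\ge Kx_e\,\E[X^e_uX^e_v]\ge Kx_e\,\E[X_uX_v].
\]
Thus $\E[X_uX_v]\le1/K\le\epsilon^2/2$, whereas $\E[X_u]\,\E[X_v]\ge\epsilon^2$.
\end{proof}

\subsection{The Third Step: Total Correlation Is Small}

\begin{claim}\label{cl:cov}
$\sum_{u,v\in V}|\Cov(X_u,X_v)|\le16\,\E|N|$, where the sum is over ordered pairs.
\end{claim}
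\begin{proof}
We first show that for every edge $e$,
\begin{equation}\label{eq:stable}
\|X-X^e\|_1\le2\cdot\ind(e\in N).
\end{equation}
If $e\notin N$, then $X=X^e$. If $e\in N$, consider the alternating paths and cycles that form $N\triangle N^e$. A component not containing $e$ could be switched in $N$, and also in $N^e$. The two switches change the weight by opposite amounts, so one of them does not decrease it. This contradicts the unique optimality of $N$ or of $N^e$. Hence $N\triangle N^e$ is a single path or cycle, and $X$ and $X^e$ differ only at the ends of the path, if there is one. This proves \eqref{eq:stable}.

Now number the edges $e_1,\dots,e_m$, and let $\E_i$ denote expectation conditioned on $\xi_{e_1},\dots,\xi_{e_i}$. Consider the martingale differences $Y_i:=\E_i[X]-\E_{i-1}[X]$, which sum to $X-\E[X]$. The $\xi_e$ are independent and $X^{e_i}$ does not depend on $\xi_{e_i}$, so $\E_i[X^{e_i}]=\E_{i-1}[X^{e_i}]$. Therefore
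\[
Y_i=\E_i[X-X^{e_i}]-\E_{i-1}[X-X^{e_i}].
\]
By \eqref{eq:stable}, we have $\|Y_i\|_1\le4$ and $\E\|Y_i\|_1\le4\Pr[e_i\in N]$. Martingale differences are orthogonal, so $\Cov(X_u,X_v)=\sum_i\E[Y_{i,u}Y_{i,v}]$. It follows that
\[
\sum_{u,v}|\Cov(X_u,X_v)|\le\sum_i\E\big[\|Y_i\|_1^2\big]\le16\sum_i\Pr[e_i\in N]=16\,\E|N|.\qedhere
\]
\end{proof}

\subsection{Concluding the Proof}

Each edge of $B$ gives two ordered pairs of vertices, so the three claims imply $|B|\le16\,\E|M|/\epsilon^2$.

Let $C:=\{e:x_e\ge p/K\}$ be the set of crucial edges. The graphs $\mc{H}\cap C$ and $\mc{G}\cap C$ have the same distribution, and the latter contains the matching $M\cap C$. Hence
\[
\E[\mu_{\lambda\xi}(G)]\ge(1-\epsilon)\,\E[\mu_\lambda(\mc{G}\cap C)]\ge(1-\epsilon)\sum_{e\in C}\lambda_ex_e .
\]
Every edge outside $B\cup C$ has $\lambda_ex_e=0$, and every edge of $B$ has $\lambda_ex_e\le W/K$. So
\[
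\Phi(\lambda)\ge-\sum_{e\in B}\lambda_ex_e\ge-\frac{W}{K}\,|B|\ge-\frac{16W}{\epsilon^2K}\,\E|M| .
\]
This is \eqref{eq:goal}. The proofs of Lemma~\ref{lem:sampling} and Theorem~\ref{thm:main} are complete. \qed

\section{An Extension: Polynomial Degree}\label{sec:poly}

The exponential factor in Theorem~\ref{thm:main} comes only from the width of the bands. To prove Theorem~\ref{thm:poly}, we replace the bands by narrow overlapping windows. For a graph $H$ with positive weights and integers $a\le b$, let $H[a,b]$ consist of the edges of $H$ with $2^a\le w_e<2^{b+1}$. We use the following result of Chen, which refines the matching composition technique of Bernstein et al.~\cite{BCDLST25}.

\begin{proposition}[{\cite[Section~2.1]{Chen26}}]\label{prop:chen}
For every such $H$ and every integer $h\ge1$, with sums over $i\in\mathbb{Z}$,
\[
\Big|\mu(H)-\sum_i\big(\mu(H[i-h,i])-\mu(H[i-h,i-1])\big)\Big|\le10\cdot2^{-h}\mu(H)
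\]
and $\sum_i\mu(H[i-h,i])\le5(h+1)\,\mu(H)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Set
\[
h:=\lceil\log_2(1/\epsilon)\rceil,\qquad\delta:=\frac{\epsilon}{h+1},\qquad K:=\frac{32\cdot2^h}{\delta^3},\qquad\Delta:=\Big\lceil\frac{10(h+3)^2K^2}{\epsilon p}\Big\rceil .
\]
Let $q^i_e:=\Pr[e\in\MM{\mc{G}[i-h,i]}]$, $\ \bar q_e:=\sum_iq^i_e$, and $\opt_i:=\sum_ew_eq^i_e$. By Proposition~\ref{prop:chen},
\begin{equation}\label{eq:windows}
\sum_ew_e\bar q_e=\sum_i\opt_i\le5(h+1)\,\opt .
\end{equation}
Form $S$ by including each edge $e$ independently with probability $\min\{1,K\bar q_e/p\}$, and let $\mc{S}:=S\cap\mc{G}$. Each vertex marks its $\Delta$ heaviest edges in $S$ (all of them if it has fewer), and $Q$ consists of the edges marked by both endpoints. The degree of $Q$ is at most $\Delta=O(\epsilon^{-9}\log^8(1/\epsilon)/p)$.

\smparagraph{The loss from sampling.} Apply Lemma~\ref{lem:sampling} with $\delta$ in place of $\epsilon$, with $M=\MM{\mc{G}[i-h,i]}$ and $\mc{H}=\mc{S}[i-h,i]$, and with weights $w$ on $G[i-h,i]$ and zero elsewhere. Here $W=2^{i+1}$ and $\E|M|\le2^{h-i}\opt_i$, so $\E[\mu(\mc{S}[i-h,i])]\ge(1-3\delta)\opt_i$. Next apply Proposition~\ref{prop:chen} to both $\mc{G}$ and $\mc{S}$. Since $\mu(\mc{S}[i-h,i-1])\le\mu(\mc{G}[i-h,i-1])$, we get
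\[
\mu(\mc{G})-\mu(\mc{S})\le\sum_i\big(\mu(\mc{G}[i-h,i])-\mu(\mc{S}[i-h,i])\big)+20\epsilon\,\mu(\mc{G}).
\]
Taking expectations and using \eqref{eq:windows} gives $\E[\mu(\mc{S})]\ge(1-35\epsilon)\opt$.

\smparagraph{The loss from marking.} An edge $e\in\mc{S}$ is dropped only if it touches at least $\Delta$ other edges $f\in S$ with $w_f\ge w_e$. By independence and Markov's inequality, as in Claim~\ref{cl:prune}, the expected weight of $\mc{S}\setminus Q$ is at most
\[
\frac{K^2}{p\Delta}\sum_f\bar q_f\sum_{v\in f}\ \sum_{e\ni v:\ w_e\le w_f}w_e\bar q_e .
\]
Fix $f$ and $v\in f$, and let $2^j\le w_f<2^{j+1}$. Because $\sum_{e\ni v}q^i_e\le1$, window $i$ contributes at most $\min\{w_f,2^{i+1}\}$ to the innermost sum. It contributes nothing if $i>j+h$. So that sum is at most $(h+1)w_f+2^{j+1}\le(h+3)w_f$. By \eqref{eq:windows}, the whole expression is at most $\epsilon\,\opt$.

Altogether $\E[\mu(Q\cap\mc{G})]\ge(1-36\epsilon)\opt$. Rescaling $\epsilon$ and fixing a best outcome of $Q$ finishes the proof.
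\end{proof}

\end{document}
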